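\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\cH}{\mathcal H}
\newcommand{\cE}{\mathcal E}
\newcommand{\cN}{\mathcal N}
\newcommand{\cU}{\mathcal U}
\newcommand{\cG}{\mathcal G}
\newcommand{\fI}{\mathfrak I}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\cyc}{\sum_{\rm cyc}}
\newcommand{\head}[1]{\par\medskip\noindent{\bf #1}\ }
\newcommand{\sub}[1]{\par\smallskip\noindent{\it #1}\ }
\newcommand{\done}[1]{\par\hfill{\it #1 is proved.}\par\medskip}

\begin{document}

\title{Whitham averaging of rational non-local Hamiltonian structures.}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We extend the averaging procedure of Dubrovin, Novikov and Maltsev from weakly non-local Poisson brackets to brackets given by arbitrary rational pseudodifferential operators. For a regular family of $m$-phase solutions we write an explicit averaged bracket of hydrodynamic type and prove the Jacobi identity. If its metric is non-degenerate, this bracket is a Dirac restriction of a constant one, and it is weakly non-local whenever the Whitham system has distinct characteristic velocities. As an application we average all the negative Hamiltonian operators of KdV in every genus.
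\end{abstract}

\section*{Introduction.}

Whitham's method \cite{W} describes slow modulations of $m$-phase solutions by a system of hydrodynamic type. B.A.~Dubrovin and S.P.~Novikov \cite{DN} showed how to obtain a Poisson bracket for this system from a local bracket of the initial equation. The Jacobi identity for their procedure was proved by A.Ya.~Maltsev \cite{M99}. He later showed that the auxiliary linear problem in the proof has to be solvable only on a dense set of parameters \cite{M12,M14}, and he studied canonical forms of the averaged local brackets \cite{M15}.

The closest work to ours is \cite{M}, where Maltsev averaged the weakly non-local operators
\begin{equation}\label{wnl}
\hat J=B+\sum_{a}\pm\, S_a\,\partial^{-1}S_a^{t},\qquad \partial=d/dx .
\end{equation}
Here $B$ is a differential operator and the $S_a$ are local vector functions. The result is a bracket of the type introduced by E.V.~Ferapontov \cite{F1}. Weakly non-local symplectic forms were averaged in \cite{M05}.

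The class (\ref{wnl}) contains the positive Hamiltonian operators of KdV and NLS (see \cite{MN}), but it is closed neither under recursion nor under Dirac reduction. For instance, the negative operators of KdV contain the inverse of the third-order Magri operator. Maltsev suggested in \cite{M01} that such operators should also admit an averaging procedure leading to Ferapontov brackets. We know of no such procedure in the literature.

A class closed under both operations is that of rational Poisson structures, studied by I.Ya.~Dorfman \cite{D} and by A.~De~Sole and V.G.~Kac \cite{DSK}. We write them as
\begin{equation}\label{rat}
\hat J=B+C\,K^{-1}C^{*},\qquad B^*=-B,\quad K^*=-K,
\end{equation}
with matrix differential operators $B,C,K$. The operators (\ref{wnl}) correspond to $K={\rm diag}(\pm1)\,\partial$.

Here we average the general operator (\ref{rat}). The non-local part of the answer comes from the quasiperiodic solutions of $Ke=0$. These form a vector bundle with a metric connection $\nabla$ over the space of parameters, and $K^{-1}$ is replaced by $\nabla_X^{-1}$ (Theorem 3.1). For the operators (\ref{wnl}) we recover the formula of \cite{M}. Theorem 4.1 gives the signature and the canonical form of the averaged bracket, and a condition under which $\nabla$ is flat. Theorem 5.1 confirms the suggestion of \cite{M01} for all negative operators of KdV.

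Like the works above, we assume that the family of solutions is regular. Our conditions replace the conditions (I)--(IV) of \cite{M} and are not derived from them. They include a solvability requirement on a dense set, a weakening anticipated in a footnote of \cite{M}. For KdV we verify all of them.

\section{Some general properties of rational brackets.}

A local function is a smooth function of $\varphi=(\varphi^1,\dots,\varphi^n)$ and finitely many of its derivatives. Differential operators have local coefficients, and $\sim$ means equality up to a total derivative. Let $K$ in (\ref{rat}) have size $\ell$ and be invertible as a pseudodifferential operator. We introduce the skew-adjoint \emph{extended operator}
\begin{equation}
\cH=\begin{pmatrix}B&C\\-C^*&K\end{pmatrix},\qquad
\xi=(\psi,\zeta),\qquad \cH\xi=(Z,W).
\end{equation}
The constraint $W=0$ means that $\zeta=K^{-1}C^*\psi$ and $Z=\hat J\psi$. We identify $Z\in\mathbb R^n$ with $(Z,0)\in\mathbb R^{n+\ell}$. The \emph{boundary form} $\beta$ is the symmetric bidifferential operator defined by
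\begin{equation}\label{beta}
\xi'\cdot\cH\xi+\xi\cdot\cH\xi'=\partial\,\beta(\xi',\xi).
\end{equation}

Let $\cH'[Z]$ be the derivative of the coefficients of $\cH$ along $\varphi_t=Z$. Define the skew bidifferential operator $c^\varphi$ by $\xi\cdot\cH'[Z]\xi'\sim Z\cdot c^\varphi(\xi,\xi')$. The Jacobi identity says that
$$T=\cyc Z_1\cdot c^\varphi(\xi_2,\xi_3)$$
is a total derivative modulo the constraints $W_i=0$. We use it in the following form.

\head{Definition 1.1}
{\it The operator (\ref{rat}) is Hamiltonian if $c^\varphi$ can be completed by $\ell$ more components to a skew bidifferential operator $c$ such that, for arbitrary $\xi_1,\xi_2,\xi_3$,}
\begin{equation}\label{J}
\cyc \cH\xi_1\cdot c(\xi_2,\xi_3)\sim0 .
\end{equation}

For $Y\in\mathbb R^{n+\ell}$ we now define $\cH'[Y]$ by $\xi\cdot\cH'[Y]\xi'\sim Y\cdot c(\xi,\xi')$. The variational derivative of (\ref{J}) with respect to $\xi_1$ is
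\begin{equation}\label{J2}
\cH\,c(\xi_2,\xi_3)=\cH'[\cH\xi_3]\,\xi_2-\cH'[\cH\xi_2]\,\xi_3 .
\end{equation}

\head{Lemma 1.1}
{\it Definition 1.1 is satisfied by:

1) the Dirac reduction to $w=0$ of any local Poisson bracket of fields $(\varphi,w)$;

2) every Poisson operator (\ref{wnl}), with $c(\xi,\xi')=0$ for $\psi=\psi'=0$;

3) every rational Poisson structure in the sense of \cite{DSK} with meromorphic coefficients, for suitable meromorphic $B,C,K,c$.}

\sub{Proof.}
In case 1), (\ref{J}) is the Jacobi identity of the local bracket at $w=0$. In the other cases it is enough to write $T$, up to a total derivative, as a sum of terms containing some $W_i$. Integration by parts and antisymmetrization then give (\ref{J}).

In case 2) every term of $T$ contains some $\psi_i$. Integration by parts and elimination of $\zeta_{ix}$ by the constraints bring $T$ to a reduced form, whose vanishing is the Jacobi identity \cite[Sections 2, 3]{CLV}. If the $W_i$ are kept during this reduction, every remaining term contains some $W_i$ and some $\psi_j$ with $j\ne i$.

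In case 3) we use the minimal realization of linear control theory. Let $\mathcal F$ be the field of meromorphic local functions. The rows of $\hat J$ generate a left $\mathcal F[\partial]$-submodule of $\mathcal F((\partial^{-1}))^n/\mathcal F[\partial]^n$, which is finite-dimensional over $\mathcal F$ because $\hat J$ is rational. Let the rows of an operator $O$ of negative order form a basis of it. Then $(\partial+\Gamma)O=\tilde S$ and $\hat J=B+SO$ for some matrices $\Gamma,S,\tilde S$ over $\mathcal F$.

Skew-adjointness gives $SO=\tilde S^t(\partial-\Gamma^t)^{-1}S^t$. So the rows of $(\partial-\Gamma^t)^{-1}S^t$ form another basis $\gamma O$, and
$$(\partial-\Gamma^t)\gamma=\gamma(\partial+\Gamma),\qquad \gamma\tilde S=S^t,\qquad \tilde S^t\gamma=S .$$
The matrix $\gamma^t$ satisfies the same relations, whence $\gamma^tO=\gamma O$ and $\gamma^t=\gamma$. This gives (\ref{rat}) with $C=S$ and $K=\gamma(\partial+\Gamma)$.

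The substitution $\zeta=O\psi$ embeds the module of linear differential expressions in $\xi$ modulo $W$ into $\mathcal F((\partial^{-1}))^n$. This module is therefore torsion-free, hence free. So there are differential operators with $\xi=L_1L_2\xi+L_3W$ such that $\xi=L_1\chi$ satisfies $W=0$ for all $\chi$. By \cite{DSK}, the pairs $(\psi,Z)$ given by a fractional decomposition of a Poisson structure lie in a Dirac structure. For $\xi_i=L_1\chi_i$ this implies
$$\cyc\big(\psi_2'[Z_1]\cdot Z_3+\psi_3\cdot Z_2'[Z_1]\big)\sim0,$$
where primes denote derivatives along $Z_1$. Differentiating $\cH\xi_2=Z_2$ along $Z_1$ shows that the left side is $\sim-T$. It remains to put $\chi_i=L_2\xi_i$.
\done{Lemma 1.1}

From now on we fix a representation (\ref{rat}) satisfying Definition 1.1. The coefficients of $\cH$ and $c$ are assumed smooth near the solutions considered.

\section{The Whitham method and the regularity conditions.}

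Consider a smooth family $\varphi=\Phi(k(U)x+\theta,U)$, where $\theta\in\mathbb T^m$ and $U$ runs over a domain $\cU\subset\mathbb R^N$. We write $\av{\cdot}$ for the mean over $\mathbb T^m$ and put $\av{\xi,\xi'}=\av{\xi\cdot\xi'}$. The subscript $0$ on an operator means the substitution $\varphi=\Phi$, $\partial=D=k\cdot\partial_\theta$.

As in \cite{DN,M}, we need integrals $I^\nu=\int P^\nu dx$, $\nu=1,\dots,N$, with three properties.

\smallskip
(A) They generate local flows: $\cH\xi^\nu=(Z^\nu,0)$, where $\xi^\nu=(\delta I^\nu/\delta\varphi,\zeta^\nu)$ and $\zeta^\nu$ is local.

(B) The derivative of $P^\nu$ along $Z^\mu$ is $\partial Q^{\nu\mu}$ with local $Q^{\nu\mu}$. On the family, $Z^\nu=\omega^\nu(U)\cdot\Phi_\theta$.

(C) The parameters are $U^\nu=\av{P^\nu}$.

\smallskip
The first three regularity conditions are as follows.

\smallskip
{\it (R1) There are $h\ge0$ smooth functions $e_a(\theta,U)$ with $K_0e_a=0$ and $C_0e_a=\Omega_a(U)\cdot\Phi_\theta$, and the matrix $\eta_{ab}=\av{\beta((0,e_a),(0,e_b))}$ is non-degenerate.

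(R2) The functions $\Phi_{\theta^\alpha}$ are linearly independent. The span $\cE_U$ of the $\xi^\nu$ and $(0,e_a)$ has dimension $N+h-m$, and $\cH_0$ maps it onto the span of the $\Phi_{\theta^\alpha}$.

(R3) Let $\cE^0_U=\cE_U\cap\ker\cH_0$. For a dense set of $U$, the equation $\cH_0\chi=f$ has a smooth solution on $\mathbb T^m$ for every smooth $f$ orthogonal to $\cE_U^0$.}

\smallskip
The dimension in (R2) corresponds to the $m$ linear relations between the gradients of the integrals in \cite[Lemma 2.1]{M}. Every $\xi\in\cE_U$ has a frequency vector $\omega=\omega(\xi)$, and
\begin{equation}\label{om}
\cH_0\xi=\omega\cdot\Phi_\theta,\qquad \av{\xi,\Phi_{\theta^\alpha}}=0 .
\end{equation}
The second equality holds because $\av{\xi^\nu,\Phi_{\theta^\alpha}}=\av{\partial_{\theta^\alpha}P^\nu}=0$.

We introduce the bundle $E=\cE\oplus\mathbb R^m$ over $\cU$, with elements $\sigma=(\xi,p)$, and the map
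\begin{equation}
\rho:E\to T^*\cU,\qquad \rho(\sigma)=\av{\xi,d\Phi}+p\cdot dk .
\end{equation}
Put $n_a=((0,e_a),0)$ and $\sigma^\nu=(\xi^\nu,p^\nu)$, where
$$p^\nu_\alpha=\sum_{s\ge1}s\,\av{P^\nu_{(s)},D^{s-1}\Phi_{\theta^\alpha}},\qquad
P^\nu_{(s)}=\frac{\partial P^\nu}{\partial\varphi_{sx}} .$$

\head{Lemma 2.1}
{\it We have $\rho(\sigma^\nu)=dU^\nu$. The sections $\sigma^\nu,n_a$ form a frame of $E$, the $n_a$ form a frame of $\cN=\ker\rho$, and $dk$ has rank $m$. Every smooth family $\xi(\theta,U)$ with $\cH_0\xi$ in the span of the $\Phi_{\theta^\alpha}$ is a section of $\cE$.}

\sub{Proof.}
The first statement follows by differentiating $\av{P^\nu}$, which depends on $U$ through $\Phi$ and $k$. Since $\rho(n_a)=0$, the $N+h$ sections are independent, and they form a frame by (R2). If $p\cdot dk=0$, then $(0,p)\in\cN$, so $p=0$. At the points of (R3), $\ker\cH_0$ is orthogonal to $(\cE^0)^\perp$ and so equals $\cE^0$. Together with (R2) this gives the last statement on a dense set, and by continuity everywhere.
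\done{Lemma 2.1}

For $\xi,\xi'\in\cE_U$ we define the commutator
\begin{equation}\label{comm}
[\xi,\xi']=c_0(\xi,\xi')-\omega\cdot\partial_\theta\xi'+\omega'\cdot\partial_\theta\xi .
\end{equation}
The next lemma adapts the argument of Duflo and Vergne \cite{DV} for generic coadjoint stabilizers. In it, $\partial_k$ is the derivative at fixed $\Phi(\theta)$.

\head{Lemma 2.2}
{\it We have $([\xi,\xi'],0)\in\cN$, $\ \omega([\xi,\xi'])=0$ and $\av{\xi,(\partial_k\cH_0)\xi'}=0$.}

\sub{Proof.}
The operator $\cH_0'[\omega\cdot\Phi_\theta]$ is the commutator of $\omega\cdot\partial_\theta$ with $\cH_0$. So (\ref{J2}) gives $\cH_0[\xi,\xi']=0$, and $[\xi,\xi']\in\cE^0$ by Lemma 2.1.

Extend $\xi'$ to a section and let $v$ be tangent to $\cU$. By (\ref{om}), $\av{\Phi_\theta,\partial_v\xi'}=\av{\partial_v\Phi,\partial_\theta\xi'}$. Differentiate $\cH_0\xi'=\omega'\cdot\Phi_\theta$ along $v$ and pair with $\xi$. We get
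$$\av{[\xi,\xi'],\partial_v\Phi}+dk(v)\cdot\av{\xi,(\partial_k\cH_0)\xi'}=0 .$$
Thus $([\xi,\xi'],\av{\xi,(\partial_k\cH_0)\xi'})$ lies in $\cN$, and all elements of $\cN$ have $p=0$.
\done{Lemma 2.2}

Now let $U$ depend on the slow variable $X$ and substitute
\begin{equation}\label{sub}
\varphi=\Phi(\theta,U(X)),\qquad \partial=k(U(X))\cdot\partial_\theta+\epsilon\,\partial_X .
\end{equation}
Local expressions become formal series in $\epsilon$; in particular $\cH=\cH_0+\epsilon\cH_1+\dots$. Local identities are preserved, and $\av{\partial f}=\epsilon\av f_X$. For sections of $E$ along $U(X)$ we put
\begin{equation}\label{pi}
\pi(\sigma',\sigma)=\av{\xi',\cH_1\xi}+\omega'\cdot p_X+p'\cdot\omega_X .
\end{equation}
By (\ref{beta}), $\pi(\sigma',\sigma)+\pi(\sigma,\sigma')=\partial_Xg(\sigma',\sigma)$, where
\begin{equation}\label{g}
g(\sigma',\sigma)=\av{\beta_0(\xi',\xi)}+\omega'\cdot p+p'\cdot\omega .
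\end{equation}
Write $\sigma=q_\nu\sigma^\nu+y^an_a$ and $z=(q,y)$. Then $\pi(\sigma',\sigma)=z'\cdot\bar\cH z$ for a skew-adjoint operator
\begin{equation}\label{Hbar}
\bar\cH^{AB}=g^{AB}(U)\,\partial_X+b^{AB}_\lambda(U)\,U^\lambda_X .
\end{equation}
Its restriction to $\cN$ defines a connection $\nabla$ on $\cN$, compatible with $\eta$:
\begin{equation}\label{nabla}
\eta_{ab}(\nabla_Xy)^b=\av{e_a,K_1(y^be_b)} .
\end{equation}

The other blocks of $\bar\cH$ are found from the conservation laws. Put
$$\Lambda^\nu q=\Big(\sum_s(-\partial)^s(qP^\nu_{(s)}),\ q\zeta^\nu\Big).$$
Let $A^{\nu\mu}=\Lambda^{\nu*}\cH\Lambda^\mu$, and let $F^\mu$ be the $W$-component of $\cH\Lambda^\mu$. By (A) and (B) these differential operators have the form
\begin{equation}\label{AF}
A^{\nu\mu}=(\partial Q^{\nu\mu})+A_1^{\nu\mu}\partial+A_2^{\nu\mu}\partial^2+\dots,\qquad
F^\mu=F_1^\mu\partial+F_2^\mu\partial^2+\dots .
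\end{equation}
The vector $\Lambda^\mu q-(0,K^{-1}F^\mu q)$ satisfies $W=0$, so
\begin{equation}\label{PP}
\{P^\nu(x),P^\mu(x')\}=\big(A^{\nu\mu}+F^{\nu*}K^{-1}F^\mu\big)\,\delta(x-x').
\end{equation}
Define sections $f^\mu$ of $\cN$ by $\eta(f^\mu,n_a)=\av{F_1^\mu,e_a}$.

\head{Lemma 2.3}
{\it The components of $\bar\cH z=(v,\bar W)$ are}
\begin{equation}\label{blocks}
\begin{aligned}
v^\nu&=\av{A_1^{\nu\mu}}\,q_{\mu X}+\av{Q^{\nu\mu}}_X\,q_\mu+\partial_X\,\eta(f^\nu,y),\\
\bar W_a&=\eta\big(n_a,\ f^\mu q_{\mu X}+\nabla_Xy\big).
\end{aligned}
\end{equation}

\sub{Proof.}
Call $\hat\xi=\xi+\epsilon\chi+\dots$ a \emph{lift} of $\sigma=(\xi,p)$ if $\av{\chi,\Phi_\theta}=-p_X$. For any two lifts, (\ref{om}) gives
\begin{equation}\label{lift}
\av{\hat\xi',\cH\hat\xi}=\epsilon\big(\pi(\sigma',\sigma)-(p'\cdot\omega)_X\big)+O(\epsilon^2).
\end{equation}
Integration by parts gives
$$\av{\Lambda^\nu q,\Phi_\theta}=q\av{\partial_\theta P^\nu}
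-\epsilon\,\partial_X\sum_{0\le i<s}\av{(-\partial)^i(qP^\nu_{(s)}),\partial^{s-1-i}\Phi_\theta}
=-\epsilon(qp^\nu)_X+O(\epsilon^2).$$
So $\Lambda^\nu q$ is a lift of $q\sigma^\nu$, and $(0,y^ae_a)$ is a lift of $y^an_a$. Substituting them in (\ref{lift}) and using (\ref{AF}), we find the terms of (\ref{blocks}) containing $q$. The terms containing $y$ follow from skew-adjointness and (\ref{nabla}).
\done{Lemma 2.3}

For $q=0$ and $\nabla_Xy=0$ we have $v=w(y)U_X$, where $w(y)^\nu_\lambda=\eta(\nabla_\lambda f^\nu,y)$. Our last condition says that these flows are not redundant.

\smallskip
{\it (R4) The map $w$ does not vanish on any non-zero $\nabla$-invariant subbundle of $\cN$ over an open subset of $\cU$.}

\section{The averaging procedure.}

\head{Theorem 3.1}
{\it Let the operator (\ref{rat}) be Hamiltonian, and let (A)--(C) and (R1)--(R4) hold. Then the operator
\begin{equation}\label{main}
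\begin{aligned}
(\bar Jq)^\nu={}&\big(\av{A_1^{\nu\mu}}-\eta(f^\nu,f^\mu)\big)q_{\mu X}
+\big(\av{Q^{\nu\mu}}_X-\eta(\nabla_Xf^\nu,f^\mu)\big)q_\mu\\
&+\eta\big(\nabla_Xf^\nu,\ \nabla_X^{-1}(q_\mu\nabla_Xf^\mu)\big)
\end{aligned}
\end{equation}
is Hamiltonian, with extended operator $\bar\cH$. The bracket it defines does not depend on the choice of the integrals, of the functions $e_a$, or of the origin of the phases. Condition (R4) can be omitted if $h\le1$ or if $\hat J$ is given in the form (\ref{wnl}).}

\sub{Proof.}
The constraint $\bar W=0$ gives $y=-f^\mu q_\mu+\nabla_X^{-1}(q_\mu\nabla_Xf^\mu)$, and then (\ref{blocks}) becomes (\ref{main}). For the operator (\ref{Hbar}) the analogue of $c^\varphi$ is
\begin{equation}\label{cbar}
\bar c_\lambda(z,z')=b^{AB}_\lambda(z'_{AX}z_B-z_{AX}z'_B)
+(\partial_\lambda b^{AB}_\mu-\partial_\mu b^{AB}_\lambda)U^\mu_Xz_Az'_B .
\end{equation}
With $\bar\cH z_i=(v_i,\bar W_i)$, we shall prove the pointwise identity
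\begin{equation}\label{goal}
\bar T=\cyc v_1\cdot\bar c(z_2,z_3)=0\qquad\text{if}\quad \bar W_1=\bar W_2=\bar W_3=0 .
\end{equation}
Since the constraints can be solved for $y_{iX}$, it makes $\bar T$ a combination of the $\bar W_i$, and this gives (\ref{J}) for $\bar\cH$.

The idea, as in the restriction of Dirac structures \cite{C}, is to apply (\ref{J}) to covectors whose flows are tangent to the modulated family. We achieve tangency up to $O(\epsilon^2)$. The remainder contributes only through the commutator (\ref{comm}), which we show to be zero.

\sub{Step 1. Construction of the lifts.}
Fix a point $U_0$ of the dense set in (R3). Let $\mathfrak A$ be the algebra of polynomials in $U_X,U_{XX},\dots$ and $z_i,z_{iX},\dots$, $i=1,2,3$, whose coefficients are formal series in $U-U_0$ over $C^\infty(\mathbb T^m)$. It is graded by the number of $X$-derivatives. Let $\fI$ be the differential ideal generated by the $\bar W_i$. Modulo $\fI$, all derivatives of the $y_i$ are eliminated and the other variables remain free. We write $\equiv$ for equality modulo $\fI$, and $\simeq$ for equality modulo $\fI+\partial_X\mathfrak A$. Let $\partial_v$ be the derivation that commutes with $\partial_X$, sends $U$ to $v$ and annihilates the $z_i$ and $\theta$.

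Let $\sigma_i=(\xi_i,p_i)$ have coordinates $z_i$. Then $\pi(\sigma',\sigma_i)\equiv\rho(\sigma')(v_i)$ for every $\sigma'$. Taking $\sigma'=(0,p')$ and $\sigma'=(\xi',0)$ we get
\begin{equation}\label{adm}
\omega_{iX}\equiv dk(v_i),\qquad
\av{\xi',\partial_{v_i}\Phi-\cH_1\xi_i}\equiv\omega'\cdot p_{iX}.
\end{equation}
Hence, after elimination of $y_{iX}$, the coefficients of $\partial_{v_i}\Phi-\cH_1\xi_i$ are orthogonal to $\cE^0_U$ for all $U$.

For any $f(\theta,U)$ with this property, $\cH_0\chi=f$ has a solution in formal series at $U_0$. Indeed, $f-\cH_0\chi$ is orthogonal to the smooth bundle $\cE^0$ for every $\chi$. Its lowest Taylor coefficients are therefore orthogonal to $\cE^0_{U_0}$ and can be removed by (R3). So there are $\chi_i$ with
$$\cH_0\chi_i+\cH_1\xi_i\equiv\partial_{v_i}\Phi .$$
Pair this relation with $\xi'$ and use (\ref{adm}). Since $\omega'$ is arbitrary by (R2), we get $\av{\chi_i,\Phi_\theta}\equiv-p_{iX}$. We make this an exact equality by adding to $\chi_i$ a combination of the $\Phi_{\theta^\alpha}$ with coefficients in $\fI$. Then $\hat\xi_i=\xi_i+\epsilon\chi_i$ is a lift of $\sigma_i$, and for some series $\Delta_i$
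\begin{equation}\label{Y}
Y_i=\cH\hat\xi_i=\delta_i\Phi+\epsilon^2\Delta_i \pmod{\epsilon\fI},\qquad
\delta_i=\omega_i\cdot\partial_\theta+\epsilon\,\partial_{v_i}.
\end{equation}

\sub{Step 2. Two identities.}
Call $\delta=\omega\cdot\partial_\theta+\epsilon\partial_v$ a \emph{variation} if $\omega,v$ do not depend on $\theta$ and $\omega_X\equiv dk(v)$. The $\delta_i$ are variations by (\ref{adm}). We have $[\delta,\partial]=\epsilon(dk(v)-\omega_X)\cdot\partial_\theta\equiv0$, and therefore $[\delta,\cH]\equiv\cH'[\delta\Phi]$.

For any two variations,
\begin{equation}\label{closed}
\av{\delta\hat\xi_i,\delta'\Phi}-\av{\delta'\hat\xi_i,\delta\Phi}\simeq O(\epsilon^3).
\end{equation}
Indeed, the terms with two $\theta$-derivatives cancel. Since $\av{\hat\xi_i,\Phi_\theta}=-\epsilon p_{iX}$, the terms with one $\theta$-derivative give
$$\epsilon\,(\omega'\cdot\partial_v-\omega\cdot\partial_{v'})\av{\hat\xi_i,\Phi_\theta}
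\simeq\epsilon^2(dp_i\wedge dk)(v,v').$$
The remaining terms give $\epsilon^2\,d\av{\xi_i,d\Phi}(v,v')+O(\epsilon^3)$. The total coefficient of $\epsilon^2$ is $d\rho(\sigma_i)(v,v')$, taken at fixed $z_i$. It vanishes because $\rho(\sigma_i)=q_{i\nu}dU^\nu$.

Next, by the definition of $c$,
$$\av{c(\hat\xi_2,\hat\xi_3),\delta\Phi}\simeq\av{\hat\xi_2,[\delta,\cH]\hat\xi_3}
\simeq\epsilon\,\partial_v\av{\hat\xi_2,Y_3}-\av{\delta\hat\xi_2,Y_3}+\av{\delta\hat\xi_3,Y_2}.$$
Relation (\ref{lift}) holds without the constraints, so $\partial_v$ may be applied to it. The first term on the right is thus $\simeq\epsilon^2v\cdot\bar c(z_2,z_3)+O(\epsilon^3)$. Put
$$\Xi_{23}=c(\hat\xi_2,\hat\xi_3)-\delta_2\hat\xi_3+\delta_3\hat\xi_2
=\xi_{23}+\epsilon\chi_{23}+\dots,\qquad \xi_{23}=[\xi_2,\xi_3].$$
Using (\ref{Y}) and (\ref{closed}) in the other two terms, we obtain
\begin{equation}\label{kos}
\av{\Xi_{23},\delta\Phi}\simeq\epsilon^2\Big(v\cdot\bar c(z_2,z_3)
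+\av{\delta\hat\xi_3,\Delta_2}-\av{\delta\hat\xi_2,\Delta_3}\Big)+O(\epsilon^3).
\end{equation}

\sub{Step 3. The commutator vanishes.}
Adjoin a free variable $\omega(X)$ and choose $v$ with $dk(v)=\omega_X$, which is possible by Lemma 2.1. By Lemma 2.2, $\av{\xi_{23},\partial_v\Phi}=0$. So the order $\epsilon$ of (\ref{kos}) reads $\omega\cdot\av{\chi_{23},\Phi_\theta}\simeq0$. Its variational derivative in $\omega$ gives
\begin{equation}\label{chi}
\av{\chi_{23},\Phi_\theta}\equiv0 .
\end{equation}
On the other hand, (\ref{J2}) and (\ref{Y}) give
$$\cH\,\Xi_{23}\equiv\delta_3Y_2-\delta_2Y_3+O(\epsilon^2)
\equiv\epsilon\,(\partial_{v_3}\omega_2-\partial_{v_2}\omega_3)\cdot\Phi_\theta+O(\epsilon^2).$$
Here we used that $\delta_i$ maps $\epsilon\fI$ into $\epsilon\fI+O(\epsilon^2)$. Pair the order $\epsilon$ with any $\xi'\in\cE$. By (\ref{om}) and (\ref{chi}), $\av{\xi',\cH_1\xi_{23}}\equiv0$.

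For the section $\sigma_{23}=(\xi_{23},0)$ of $\cN$, which has zero frequency, this means $\pi(\sigma',\sigma_{23})\equiv0$ for all $\sigma'$. In other words,
\begin{equation}\label{par}
\nabla_X\sigma_{23}=0,\qquad w(\sigma_{23})U_X=0\qquad\text{if}\quad\bar W_2=\bar W_3=0 .
\end{equation}
These relations do not contain the $\chi_i$, and their coefficients are smooth in $U$. They hold on a dense set, hence on all of $\cU$.

Consider a point where $U_X=0$ and $\sigma_2=0$. There $\bar W_2=0$ says only that $\sigma_{2X}$ lies in $\cN^\perp$, the $g$-orthogonal complement of $\cN$. The first relation (\ref{par}) becomes $[\xi_{2X},\xi_3]=0$. So the commutator vanishes if one argument comes from $\cN^\perp$. By (R1), $E=\cN\oplus\cN^\perp$, and it remains to consider two arguments from $\cN$.

On an open dense set the commutators of elements of $\cN$ span a subbundle of locally constant rank. Applying (\ref{par}) to parallel sections $\sigma_2,\sigma_3$ of $\cN$ along arbitrary curves, we see that this subbundle is $\nabla$-invariant and annihilated by $w$. It is zero by (R4).

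If $h\le1$, the same conclusion follows from skew-symmetry. For the operators (\ref{wnl}) we have $De_a=0$, so the $e_a$ do not depend on $\theta$, since $dk$ has rank $m$. Then (\ref{comm}) vanishes on $\cN$ by Lemma 1.1. In all cases $\xi_{23}=0$.

\sub{Step 4. The Jacobi identity.}
By (\ref{J}),
$$0\simeq\cyc\av{Y_1,\Xi_{23}}+\cyc\av{Y_1,\delta_2\hat\xi_3-\delta_3\hat\xi_2}.$$
Substitute (\ref{Y}). In the second sum, the terms with $\delta_1\Phi$ add up to $O(\epsilon^3)$ by (\ref{closed}). Its terms with $\Delta_1$ cancel the terms with $\Delta_2,\Delta_3$ which (\ref{kos}) produces in the first sum. The coefficient of $\epsilon^2$ is therefore
$$\bar T+\cyc\av{\Delta_1|_{\epsilon=0},\xi_{23}}\simeq0 .$$
By Step 3, $\bar T\equiv\partial_X\tau$ for some $\tau$. Since $\bar T$ has degree two, we may take $\tau$ of degree one, that is, linear in $U_X$ and the $q_{iX}$. Its coefficients are those of $U_{XX}$ and $q_{iXX}$ in $\partial_X\tau$. But $\bar T$ contains no second derivatives, so $\tau=0$. This proves (\ref{goal}) at $U_0$, and by continuity everywhere.

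\sub{Step 5. Invariance.}
The relation $v=\bar Jq$ means that there is a section $\sigma$ with $\rho(\sigma)=q$ and $\pi(\sigma',\sigma)=\rho(\sigma')(v)$ for all $\sigma'$. By Lemma 2.1, $E$, $\rho$ and $\pi$ do not depend on the choice of $I^\nu$ and $e_a$. A shift $\theta\to\theta+\vartheta(U)$ preserves $\rho$ by (\ref{om}). It adds $\vartheta_X\cdot\partial_k\cH_0$ to $\cH_1$, which does not change $\pi$ by Lemma 2.2.
\done{Theorem 3.1}

\sub{Remark 1.}
Suppose $\nabla$ is flat. In a local parallel orthonormal frame the tail of (\ref{main}) is $\sum\pm f^\nu_{aX}\partial_X^{-1}f^\mu_{aX}$, so we get a Ferapontov bracket. The Jacobi identity then also holds with the kernel $\frac12{\rm sgn}(X-X')$ for $\partial_X^{-1}$. Indeed, for compactly supported $q_i$ we have $y_i(+\infty)=-y_i(-\infty)$, the boundary terms cancel, and the Jacobi expression equals $\int\bar T\,dX$.

\sub{Remark 2.}
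For the operators (\ref{wnl}) we take constant $e_a$, so that $\nabla_X=\partial_X$. Write $F^\mu=\tilde F^\mu\partial+\partial L\partial$ with a function $\tilde F^\mu\sim F_1^\mu$. Up to an operator $\partial L'\partial$, where $L'$ is differential, the second term of (\ref{PP}) is
$$\sum_a\pm\big(-\tilde F^\nu_a\tilde F^\mu_a\partial-\tilde F^\nu_{ax}\tilde F^\mu_a
+\tilde F^\nu_{ax}\partial^{-1}\tilde F^\mu_{ax}\big).$$
After this change of notation (\ref{main}) is the bracket of \cite[Theorem 3.1]{M}.

\head{Theorem 3.2}
{\it In the setting of Theorem 3.1, let $I=\int P\,dx$ generate a local flow which acts on the family by phase shifts and has the conservation laws $P^\nu_t=\partial Q^\nu$. Then $\int\av P\,dX$ generates, with respect to (\ref{main}), the Whitham system $U^\nu_T=\av{Q^\nu}_X$.}

\sub{Proof.}
Define $\sigma^I$ in the same way as $\sigma^\nu$. By Lemma 2.1 it is a section of $E$, and $\rho(\sigma^I)=d\av P$. The computation of Lemma 2.3, with $\sigma^I$ as the second argument, gives $\pi(\sigma^\nu,\sigma^I)=\av{Q^\nu}_X$ and $\pi(n_a,\sigma^I)=0$.
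\done{Theorem 3.2}

\section{The canonical form of the averaged bracket.}

Let $\bar g^{\nu\mu}=\av{A_1^{\nu\mu}}-\eta(f^\nu,f^\mu)$ be the metric of (\ref{main}). Let $\beta^0$ be the form $\av{\beta_0}$ on the space $\cE^0$, which has dimension $N+h-2m$. We write ${\rm In}$ for the numbers of positive, negative and zero squares of a form.

\head{Theorem 4.1}
{\it Under the assumptions of Theorem 3.1:

1) ${\rm In}\,\bar g+{\rm In}\,\eta=(m,m,0)+{\rm In}\,\beta^0$. In particular, $\bar g$ is non-degenerate if and only if $\beta^0$ is.

2) If $\bar g$ is non-degenerate, the wave numbers can be locally completed to an immersion $(k^\alpha,\mathcal J_\alpha,N^l):\cU\to\mathbb R^{N+h}$ such that (\ref{main}) is the Dirac restriction of the constant bracket
$$\{k^\alpha(X),\mathcal J_\gamma(X')\}=\delta^\alpha_\gamma\,\delta'(X-X'),\qquad
\{N^l(X),N^{l'}(X')\}=\beta^{ll'}\delta'(X-X').$$
The other brackets are zero, and $\beta^{ll'}$ is a matrix of $\beta^0$. The normal bundle with its connection is $(\cN,\nabla)$.

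3) If, in addition, one of the Whitham systems of Theorem 3.2 has $N$ distinct characteristic velocities, real or complex, on a dense set, then $\nabla$ is flat. The averaged bracket is then weakly non-local.}

\sub{Proof.}
By (\ref{blocks}), $\bar g$ is the restriction of $g$ to $\cN^\perp$, so the left side in 1) is ${\rm In}\,g$. By (\ref{g}) and (R2), the vectors $(0,p)$ form an isotropic $m$-plane which is paired non-degenerately with the frequencies. The quotient of its orthogonal complement by the plane itself is $(\cE^0,\beta^0)$. This proves 1).

Now let $g$ be non-degenerate. Define a metric connection on $E$ by $\pi(\sigma',\sigma)=g(\sigma',\hat\nabla_X\sigma)$, and let $\hat R$ be its curvature. The relation $\bar\cH z=(v,0)$ becomes $\hat\nabla_X\sigma=\rho^*v$. Inserting $b_\lambda^{AB}=g(\sigma^A,\hat\nabla_\lambda\sigma^B)$ in (\ref{cbar}), where $\sigma^A$ is our frame, we rewrite (\ref{goal}) as
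$$\cyc\Big(\rho(\hat\nabla_{v_1}\sigma_2)(v_3)-\rho(\hat\nabla_{v_1}\sigma_3)(v_2)
+g\big(\sigma_2,\hat R(v_1,U_X)\sigma_3\big)\Big)=0 .$$
Here $\hat\nabla_{v}\sigma_i$ is taken at fixed $z_i$. The values of $\sigma_i$, $v_i$ and $U_X$ at a point are arbitrary.

Taking $v_2=v_3=0$ gives $\hat R=0$. Taking $\sigma_2=\sigma_3=0$ shows that the tensors $\rho(\hat\nabla\sigma^A)$ are symmetric. Since the forms $\rho(\sigma^A)$ are closed, the Leibniz rule gives, for every section,
\begin{equation}\label{tors}
d\rho(\sigma)(v,v')=\rho(\hat\nabla_v\sigma)(v')-\rho(\hat\nabla_{v'}\sigma)(v).
\end{equation}

Thus $E$ has local parallel frames, and $\rho$ maps parallel sections to differentials of functions. By (\ref{pi}) the constant sections $(0,p)$ are parallel, and they give the functions $k^\alpha$. Complete them by $m$ dual isotropic parallel sections, and then by a parallel basis of the orthogonal complement of these $2m$ sections. We obtain functions $\mathcal J_\alpha,N^l$ and an immersion $\iota$ with $d\iota=\rho^*$.

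In this frame $v=\bar Jq$ says that $q$ extends to an ambient covector $\sigma$ whose flow $\sigma_X=d\iota(v)$ is tangent to the image. This is the Dirac restriction. The tangent space is $\cN^\perp$, and $\nabla$ is the projection of $\hat\nabla$ to $\cN$. This proves 2).

For a Whitham system $U_T=VU_X$ we have $d\sigma^I=d\iota\circ V$. The form $\rho(\sigma^I)$ is closed, so $V$ is symmetric by (\ref{tors}). The normal component of $d(d\iota\circ V)=0$ then says that $V$ commutes with every shape operator. If $V$ has distinct eigenvalues, the shape operators commute with each other, and $\nabla$ is flat by the Ricci equation.
\done{Theorem 4.1}

\sub{Remark.}
The description of non-local brackets of hydrodynamic type as Dirac restrictions is due to Ferapontov \cite{F2}. Wave numbers and action variables occur in the same way in the local case \cite{M15} and in the averaged symplectic forms of \cite{M05}. Some assumption in 3) is necessary. Indeed, take the Dirac restriction of a constant bracket to a submanifold with curved normal bundle, with $m=0$ and with $N$ ambient coordinates as the densities $P^\nu$. Then $\bar\cH=\cH$.

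\section{The negative Hamiltonian operators of KdV.}

Let $M(\mu)=-\frac14\partial^3+(u-\mu)\partial+\frac12u_x$. Fix a real $\lambda$, put $M=M(\lambda)$ and
$$\hat J_j=(\partial M^{-1})^j\,\partial,\qquad j\ge1 .$$
For $\lambda=0$ these are the negative operators of KdV. Let $G_l$ be the gradients of the KdV integrals $\int P^l dx$, normalized by $P^0=u$, $\partial G_{l+1}=MG_l$ and $G_l|_{u\equiv\lambda}=0$ for $l\ge1$. We put $G_l=0$ for $l<0$.

For $\xi=(\zeta_{-1},\zeta_0,\dots,\zeta_{j-1})$ with $\psi=\zeta_{-1}$, define the extended operator by
\begin{equation}\label{kdv}
\xi'\cdot\cH\xi=\sum_{i+l=j-2}\zeta_i'\,\partial\zeta_l-\sum_{i+l=j-1}\zeta'_i\,M\zeta_l .
\end{equation}
Then $Z=\partial\zeta_{j-1}$, and the components of $W$ are $\partial\zeta_{l-1}-M\zeta_l$, $0\le l<j$.

\head{Theorem 5.1}
{\it Let $m,j\ge1$, and consider the real $m$-gap potentials with band edges $r_0<\dots<r_{2m}$ different from $\lambda$. Near every point of this family, (\ref{kdv}) satisfies all the assumptions of Theorem 3.1. The averaged operator is a Ferapontov operator with a non-degenerate metric and exactly $j$ non-local terms. It equals
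\begin{equation}\label{rec}
\bar J_j=(\bar J_0\bar M^{-1})^j\bar J_0,
\end{equation}
where $\bar J_0$ and $\bar M$ are the Dubrovin--Novikov averages of $\partial$ and $M$. In Theorem 4.1 one can take $N^l=\av{P^l}$, $0\le l\le j$, and $\beta^{ll'}=\delta_{l+l',j}$.}

\sub{Proof.}
Put $R(\mu)=\prod_i(\mu-r_i)$ and $e(\mu)=\prod_{s=1}^m(\mu-\gamma_s(\theta))$, where the $\gamma_s$ are the Dirichlet eigenvalues of $-\partial^2+u$. We use three standard facts \cite{FFM,DN}.

\smallskip
(i) $M(\mu)e(\mu)=0$, and the boundary form of $M(\mu)$ on $e(\mu)$ equals $-R(\mu)$.

(ii) On each torus, the $G_l$ and the coefficients of $e(\mu)$ span the same $(m+1)$-dimensional space $\cG$. The space $D\cG$ is the $m$-dimensional span of the $\Phi_{\theta^\alpha}$.

(iii) $\av{e(\mu)}/\sqrt{R(\mu)}$ is a generating function of the averaged densities. The polynomial $\av{e(\mu)}$ is analytic in the band edges and does not vanish at them.

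\sub{Conditions (\ref{J}) and (A)--(C).}
Put $\tau_s=\sum(\zeta_i\zeta'_{lx}-\zeta_{ix}\zeta'_l)$, summed over $i+l=s$, $0\le i,l<j$. Then $c^\varphi=-\frac12\tau_{j-1}$. For any three functions and $L=\partial$ or $L=M$ we have $\cyc(La_1)(a_2a_{3x}-a_{2x}a_3)\sim0$. Sum this identity for $L=\partial$ over all triples of indices from $\{0,\dots,j-1\}$ with sum $2j-2$, and subtract the sum for $L=M$ over triples with sum $2j-1$. We get
$$\cyc\Big(Z\,\tau_{j-1}+\sum_{l=1}^{j-1}(\partial\zeta_{l-1}-M\zeta_l)\,\tau_{2j-1-l}\Big)\sim0,$$
where $Z,\zeta$ refer to $\xi_1$ and $\tau$ to $\xi_2,\xi_3$. This is (\ref{J}).

The vectors $\xi^l=(G_l,G_{l-1},\dots,G_{l-j})$ satisfy (A) and (B) with $Z^l=\partial G_{l-j}$. By (iii), the derivative of the generating function in $r_i$ has a singularity of order $3/2$ at $\mu=r_i$ only. These derivatives are therefore independent, and locally $N=2m+1$ of the $\av{P^l}$ are coordinates. This is (C). The formula $dU^\nu=\rho(\sigma^\nu)$ and (ii) show that $dk$ has rank $m$, so the points with Diophantine $k$ are dense.

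\sub{Condition (R1).}
Put $\hat e=e/\sqrt{|R|}$. For a polynomial $a(t)$ of degree less than $j$, the formula
$$\sum_{i\ge0}\zeta_it^i=a(t)\,\hat e(\lambda+t)\pmod{t^j}$$
gives a solution of $K_0\zeta=0$, and its flow is a phase shift by (ii). So we take $h=j$. The $K$-block of (\ref{kdv}) is the coefficient of $t^{j-1}$ in $-\zeta'(t)M(\lambda+t)\zeta(t)$.

The scalar operator $a\mapsto-\av{\hat e,M(\mu)_1(a\hat e)}$ is skew-adjoint and of first order. By (i) its leading coefficient is the constant ${\rm sgn}\,R$, so it equals ${\rm sgn}\,R\cdot\partial_X$. Hence $\eta(a,a')$ is, up to sign, the coefficient of $t^{j-1}$ in $aa'$, which is non-degenerate. Also $\nabla_Xa=a_X$, so $\nabla$ is flat.

\sub{Conditions (R2) and (R3).}
Let $k$ be Diophantine. Then the kernel of $D$ consists of the constants, and its image consists of the smooth functions with zero mean. The equation $\cH_0\xi=f$ is solved successively for $\zeta_{j-1},\dots,\zeta_{-1}$ by inverting $D$, with one linear condition and one free constant at each step. So $\ker\cH_0$ has the basis $\xi^0,\dots,\xi^j$, and the image of $\cH_0$ has codimension at most $j+1$. The image is thus the orthogonal complement of the kernel.

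It follows that the preimage of the span of the $\Phi_{\theta^\alpha}$ has dimension at most $m+j+1=N+h-m$. It contains $\cE$, and $\dim\cE\ge N+h-m$ at every point, because $\sigma^\nu,n_a$ are independent. So the two spaces coincide. By continuity, $\cE$ has this dimension and contains all the $\xi^l$ at every point. With (ii) this gives (R2) and (R3).

\sub{Condition (R4).}
An invariant subbundle is spanned by constant polynomials $a$. By (\ref{pi}), the flow of such an $a$ changes $\av u$ at the rate $\av{\zeta_{j-1}}_X$. Suppose this vanishes on an open set for some $a\ne0$. Then a non-trivial combination of the functions $\partial_\lambda^i\av{\hat e(\lambda)}$, $i<j$, is independent of the band edges. By analyticity this remains true as an edge $r$ adjacent to $\lambda$ tends to $\lambda$. But by (iii) these functions grow as $|r-\lambda|^{-i-1/2}$, a contradiction.

\sub{The canonical form.}
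For $l,l'\le j$ we have $\cH\xi^l=\cH\xi^{l'}=0$, so $\beta(\xi^l,\xi^{l'})$ is a constant. At $u\equiv\lambda$ it equals $\delta_{l+l',j}$. Thus $\bar g$ is non-degenerate by Theorem 4.1. The sections $\sigma^0,\dots,\sigma^j$ have zero frequency and are parallel by Theorem 3.2. They give the coordinates $N^l$.

\sub{Formula (\ref{rec}).}
For both local operators $\partial$ and $M$ the bundle $E$ is $\cG\oplus\mathbb R^m$, and $\rho$ identifies it with $T^*\cU$. Let $\pi_\partial,\pi_M$ and $\omega_\partial,\omega_M$ be their forms (\ref{pi}) and their frequencies. By Lemma 2.3 these forms give $\bar J_0$ and $\bar M$. The kernels in $\cG$ are spanned by $1$ and $e(\lambda)$. So both metrics are non-degenerate by (i) and part 1) of Theorem 4.1. Neither of these two statements uses (R3).

Define $z_l=(\zeta_l,p_l)$ as pseudodifferential operators applied to $q$ by
$$z_{-1}=q,\qquad \bar Mz_l=\bar J_0z_{l-1},\quad 0\le l<j .$$
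The $k$-components of these equations give $\omega_M(\zeta_l)=\omega_\partial(\zeta_{l-1})$. These are the equations defining $\cE$ inside $\cG^{j+1}$. Hence $\sigma=((\zeta_{-1},\dots,\zeta_{j-1}),p_{-1})$ takes values in the bundle $E$ of (\ref{kdv}), and $\rho(\sigma)=q$.

For any $\sigma'=(\xi',p')\in E$ put $z'_{-1}=(\zeta'_{-1},p')$ and $z'_i=(\zeta'_i,0)$ for $i\ge0$. Then
$$\pi(\sigma',\sigma)=\sum_{i+l=j-2}\pi_\partial(z_i',z_l)-\sum_{i+l=j-1}\pi_M(z_i',z_l),$$
because the terms with $p_{lX}$, $l\ge0$, cancel by the same equations for $\xi'$. The terms with $i\ge0$ cancel by the definition of the $z_l$, and what remains is $\rho(\sigma')(\bar J_0z_{j-1})$. By Step 5 of Theorem 3.1, $\bar J_jq=\bar J_0z_{j-1}$, which is (\ref{rec}).
\done{Theorem 5.1}

The weak non-locality of operators obtained by recursion from a non-degenerate pair of hydrodynamic type was studied in \cite{M01}, and recursion for the averaged KdV pair in \cite{A,F2}. Theorem 5.1 identifies the negative members of this sequence with the averages of the negative operators of KdV itself.

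\end{document}
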